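\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\newcommand{\Gb}{\overline{G}}

\title{A short proof of the local-global divisibility criterion for $\GL_2$-type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
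Let $\A$ be a $\GL_2$-type variety of dimension $d$ over a number field $k$. Gillibert and Ranieri proved that, for suitable primes $p$, a failure of local-global divisibility by a power of $p$ forces a variety isogenous to $\A$ to have a point of order $p$ over a cyclic extension of $k$ of degree bounded in terms of $d$. We deduce this from one lemma on eigenvalues and a counting argument, without the classification of the subgroups of $\GL_2(\F_q)$. The proof needs fewer hypotheses on $p$ and lowers the bound on the degree to $2^d+1$.
\end{abstract}

\section{Introduction}

Let $\A$ be a commutative algebraic group over a number field $k$, and let $p^n$ be a prime power. The \emph{Local-Global Divisibility Problem} asks whether the completions of $k$ detect divisibility by $p^n$.

\bigskip\noindent\textsc{Problem}: \emph{If a point of $\A(k)$ lies in $p^n\A(k_v)$ for almost every place $v$ of $k$, must it lie in $p^n\A(k)$?}

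\bigskip
The obstruction is cohomological. A cocycle $Z$ of a group $\Gamma$ with values in a $\Gamma$-module $M$ satisfies the \emph{local conditions} if $Z_x\in(x-1)M$ for all $x\in\Gamma$. We write $\Hloc(\Gamma,M)$ for the group of classes of such cocycles. Its relevance comes from the following result of Dvornicich and Zannier \cite[Proposition 2.1]{DZ1}.

\begin{pro}
The Problem has a positive answer whenever the group $\Hloc(\Gal(k(\A[p^n])/k),\A[p^n])$ vanishes.
\end{pro}

Criteria for this vanishing are known for elliptic curves (\cite{DZ2}, \cite{PRV}, \cite{LW}) and for polarized abelian surfaces (\cite{GR2}). Related questions are treated in \cite{CS} and \cite{GR1}, and \cite{DP} is a survey. Our subject is the criterion of Gillibert and Ranieri \cite{GR3} for $\GL_2$-type varieties.

An abelian variety $\A/k$ of dimension $d$ is of \emph{$\GL_2$-type} if $\End_k(\A)\otimes\Q$ contains a number field $E$ of degree $d$. Fix such a field, with ring of integers $\OO_E$. A prime $p$ is \emph{good} if it does not divide the index of $E\cap\End_k(\A)$ in $\OO_E$. For each prime $\PP$ of $E$ above a good $p$, the Tate module gives a representation $\rho_\PP\colon\Gal(\overline{k}/k)\to\GL_2(\OO_{E,\PP})$ (see Section \ref{sec2}). Let $\chi_p$ be the $p$-adic cyclotomic character.

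\begin{thm}\label{main}
Let $\A$ be a $\GL_2$-type variety of dimension $d$ over a number field $k$. Let $p$ be a good prime such that $[k(\zeta_p):k]\geq3$ and $\det\rho_\PP=\chi_p$ for every $\PP\mid p$. Suppose that $\Hloc(\Gal(k(\A[p^n])/k),\A[p^n])\neq0$ for some $n$. Then there are a cyclic extension $\widetilde{k}/k$ of degree at most $2^d+1$ and a $\GL_2$-type variety $\A'$, isogenous to $\A$ over $k$, such that $\A'(\widetilde{k})$ contains a point of order $p$.
\end{thm}

This contains the main theorem \cite[Theorem 2]{GR3}. There $p$ is assumed to be unramified in $E$, with $p\geq3d+1$ and $k\cap\Q(\zeta_p)=\Q$, so that $[k(\zeta_p):k]=p-1\geq3$. The isogeny is only required to be defined over $\widetilde{k}$, and the bound on the degree is
\[
2^{(d+1)^{2\log_2d}+1}\ \geq\ 2^{d+1}\ >\ 2^d+1 .
\]
Our hypothesis on $k$ is the one used by Paladino, Ranieri and Viada \cite{PRV}, whose conclusion for $d=1$ is more precise.

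We keep the two stages of \cite{GR3}, which is the only earlier proof known to us: first describe the Galois image modulo $\PP$, then constrain its eigenvalues. In \cite{GR3} the first stage rests on the classification of the subgroups of $\mathrm{PGL}_2(\F_q)$ and $\mathrm{SL}_2(\F_q)$. The second uses three results of \cite{GR2}, a separate computation of the cohomology modulo $\PP$ (the source of the condition $p\geq3d+1$), and an estimate along the Euclidean algorithm. Here the first stage is a direct count. All the cohomology is in Lemma \ref{key}, which examines a minimal subgroup on which a cocycle does not vanish and uses no exact sequence. Applying that lemma to an element of determinant $1$ reduces the bound to a single congruence.

The ingredients have the following origins. The comparison of the constituents of $\A[p]$ and $\End(\A[p])$ is due to \c{C}iperiani and Stix \cite{CS}; see also \cite[Section 6]{LW} and \cite[Proposition 17]{GR2}. The use of the Frattini subgroup to bring in the local conditions is due to Gillibert and Ranieri \cite[Corollary 9]{GR2}, and Lemma \ref{key} merges and extends Lemma 12 and the first half of Corollary 17 of \cite{GR3}. Passing to a minimal invariant subgroup is a standard device in the theory of coprime action \cite[Chapter 5]{Gor}. Our count is the classical one with which proofs of Dickson's classification begin \cite[Chapter 3, \S6]{Suz}; in our situation it leaves only one case.

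The paper is organized as follows. Section \ref{sec2} passes from $\A$ to a group of matrices, and Section \ref{sec3} contains the count. In Section \ref{sec4} we prove the lemma on eigenvalues and then Theorem \ref{main}.

\section{Torsion points of $\GL_2$-type varieties}\label{sec2}

Let $\A$, $p$ and $n$ be as in Theorem \ref{main}. Since $p$ is good, the Tate module $T_p(\A)$ is free of rank $2$ over $\OO_E\otimes\Z_p=\prod_{\PP\mid p}\OO_{E,\PP}$ \cite[Proposition 2.2.1]{Rib}. The Galois action is linear over this ring. This defines the representations $\rho_\PP$ and splits the Galois module $\A[p^n]$ into the summands $(\OO_{E,\PP}/p^n)^2$.

Take a cocycle with values in $\A[p^n]$ that satisfies the local conditions and is not a coboundary. Its component in some summand $M$ has the same two properties. By the local conditions, this component vanishes on the elements that act trivially on $M$, so it factors through the image $G$ of the Galois group in $\mathrm{Aut}(M)$. Hence
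\begin{equation}\label{nonzero}
\Hloc(G,M)\neq0 .
\end{equation}

Fix this summand and its prime $\PP$. Let $\pi$ be a uniformizer of $\OO=\OO_{E,\PP}$, and let $\F_q$ be the residue field, where $q=p^f$ and $f\leq d$. Writing $p^n\OO=\pi^s\OO$, we have $M=(\OO/\pi^s)^2$ and $G\subseteq\GL_2(\OO/\pi^s)$. Let $\Gb\subseteq\GL_2(\F_q)$ be the reduction of $G$, acting on $V=\F_q^2$. The kernel of $G\to\Gb$ is a $p$-group, and $\pi^iM/\pi^{i+1}M\simeq V$ for $0\leq i<s$. In particular we may identify $V$ with $\pi^{s-1}M\subseteq\A[p]$. As $\det\rho_\PP=\chi_p$,
\begin{equation}\label{det}
\det\Gb\ \text{ is a subgroup of }\F_p^*\text{ of order }\ r=[k(\zeta_p):k]\geq3 .
\end{equation}

\section{Subgroups of $\GL_2(\F_q)$ without scalar matrices}\label{sec3}

Statements like the next one are obtained from the classification of subgroups in \cite[Lemma 4]{LW} and \cite[Section 3]{GR3}. Eigenvalues are always taken in $\overline{\F}_p$.

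\begin{lem}\label{count}
Let $H\subseteq\GL_2(\F_q)$ be a subgroup whose only scalar matrix is $1$, and suppose that $|\det H|\geq3$. Then $H=N\rtimes T$, where $N$ is a $p$-group and $T$ is cyclic of order prime to $p$.
\end{lem}

\begin{proof}
An element of $H$ with a double eigenvalue has a scalar $p$th power, so it is unipotent. Call the other elements \emph{regular}. The centralizer $T_x$ of a regular element $x$ consists of the elements of $H$ that are diagonal in an eigenbasis of $x$. The ratio of the diagonal entries embeds $T_x$ in $\overline{\F}_p^{\,*}$. Thus $T_x$ is cyclic of order prime to $p$, and each $y\neq1$ in $T_x$ is regular with $T_y=T_x$. So the sets $T_x\setminus\{1\}$ partition the regular elements, and the conjugates of $T_x$ together contain
\begin{equation}\label{size}
\frac{|H|}{e_x}\Bigl(1-\frac1{|T_x|}\Bigr)
\end{equation}
regular elements, where $e_x$ is the index of $T_x$ in its normalizer.

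The normalizer permutes the two eigenlines of $x$, so $e_x\leq2$. Suppose that $e_x=2$. Then $H$ contains, along with $x=\diag(a,b)$, its conjugate $\diag(b,a)$. Their product is scalar, so $\det x=1$. Also $|T_x|\geq3$, because a group of order $2$ is central in its normalizer. Therefore \eqref{size} is at least $|H|/3$, whether $e_x$ is $1$ or $2$.

Now choose $x$ such that $\det x$ generates $\det H$. It is regular, $e_x=1$, and $T=T_x$ has order at least $3$. Put $u=|H|/|T|$. By \eqref{size}, only $u-1<|H|/3$ elements lie outside the conjugates of $T$. This leaves no room for the conjugates of another $T_y$, so none of these elements is regular. Hence $H$ has exactly $u$ unipotent elements, counting $1$.

Let $\ell\neq p$ be a prime dividing $|H|$. An element of order $\ell$ is regular, so it commutes with no unipotent element other than $1$. Its action by conjugation on the unipotent elements shows that $u\equiv1\pmod\ell$. Thus $u$ is a power of $p$, namely the order of a $p$-Sylow subgroup $N$. Then $N$ is the set of all unipotent elements, so it is normal, and $H=N\rtimes T$.
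\end{proof}

\section{An algebraic criterion and proof of Theorem \ref{main}}\label{sec4}

Besides Maschke's theorem, we use two textbook facts. Restriction to a $p$-Sylow subgroup is injective on the $p$-primary part of $H^1$ \cite[Chapter IX, \S2]{Ser}. For a finite $p$-group $Q\neq1$, the Frattini subgroup $\Phi(Q)=Q^p[Q,Q]$ is proper, and $Q$ is cyclic if $Q/\Phi(Q)$ is \cite[Section 5.1]{Gor}.

We keep the notation of Section \ref{sec2}; in particular \eqref{nonzero} holds.

\begin{lem}\label{key}
Let $t\in\Gb$ have order prime to $p$ and normalize a $p$-Sylow subgroup $N$ of $\Gb$. Suppose that its eigenvalues $a$ and $b$ are both different from $1$. Then one of them lies outside $\F_p$ and is conjugate over $\F_p$ to $a/b$ or to $b/a$.
\end{lem}

\begin{proof}
The inverse image $\widetilde{N}$ of $N$ is a $p$-Sylow subgroup of $G$. Lift $t$ to an element of $G$ of order prime to $p$, again called $t$. It normalizes $\widetilde{N}$, and $t-1$ is bijective on $M$. Let $Z$ represent a nonzero class of $\Hloc(G,M)$. Subtracting a coboundary, we may assume that $Z_t=0$, and then
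\begin{equation}\label{equiv}
Z_{txt^{-1}}=tZ_x\qquad(x\in G).
\end{equation}

Call a subgroup \emph{stable} if $t$ normalizes it. Since restriction is injective, $Z$ is not identically zero on $\widetilde{N}$. Let $Q$ be a minimal stable subgroup of $\widetilde{N}$ on which $Z$ is not identically zero. Then $K=\{x\in Q: Z_x=0\}$ is a proper stable subgroup of $Q$ which contains every other one, in particular $\Phi(Q)$. By Maschke's theorem, $K/\Phi(Q)$ has a stable complement in $Q/\Phi(Q)$. The inverse image of this complement is not contained in $K$, so it is $Q$. Hence $K=\Phi(Q)$, and $S=Q/K$ is a simple $\F_p[t]$-module. Let $\mu$ be an eigenvalue of $t$ on $S$.

A nontrivial $t$-equivariant homomorphism from $Q$ to an $\F_p[t]$-module has its kernel inside $K$, and so exhibits $S$ as a subquotient of that module. We apply this to the leading terms of $Z_x$ and of $x-1$. Put $L=V^N$. This subspace is stable under $t$, and $N$, being unitriangular in some basis, acts trivially on $L$ and on $V/L$.

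\smallskip
(i) \emph{$\mu$ is conjugate to $a$ or $b$.} Let $i$ be maximal with $Z(Q)\subseteq\pi^iM$. Reducing $Z$ modulo $\pi^{i+1}$ gives a nonzero cocycle $Q\to V$. Either its projection to $V/L$ is nonzero, or it takes values in $L$. In both cases we obtain a nontrivial homomorphism, equivariant by \eqref{equiv}. So $S$ is a subquotient of $V$. The eigenvalues of $t$ on $V$, viewed as an $\F_p$-space, are the conjugates of $a$ and $b$.

\smallskip
(ii) \emph{$\mu$ is conjugate to $a/b$ or $b/a$.} Let $j\geq0$ be maximal with $x\equiv1\pmod{\pi^j}$ for all $x\in Q$. For $x,y\in Q$ we have $(x-1)(y-1)\equiv0\pmod{\pi^{j+1}}$; when $j=0$ this holds because $N$ acts trivially on $L$ and $V/L$. Therefore $x\mapsto(x-1)/\pi^j\bmod\pi$ is a nontrivial equivariant homomorphism to $\Mat_2(\F_q)$, where $t$ acts by conjugation. The eigenvalues of $t$ on this $\F_p$-space are the conjugates of $1$, $a/b$ and $b/a$, and $\mu\neq1$ by (i).

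\smallskip
(iii) \emph{$\mu\notin\F_p$.} Otherwise the simple module $S=Q/\Phi(Q)$ has order $p$, so $Q$ is cyclic. The local condition at a generator gives $v\in M$ with $Z_x=(x-1)v$ for all $x\in Q$. By \eqref{equiv}, also $Z_x=tZ_{t^{-1}xt}=(x-1)tv$. Thus $(t-1)v\in M^Q$. The bijection $t-1$ maps the finite set $M^Q$ onto itself, so $v\in M^Q$. Then $Z$ vanishes on $Q$, a contradiction.
\end{proof}

Three applications of this lemma now give the theorem, which we recall in the notation of Section \ref{sec2}.

\begin{restated}
There are a cyclic extension $\widetilde{k}/k$ of degree at most $2^f+1\leq2^d+1$ and a $\GL_2$-type variety $\A'$, isogenous to $\A$ over $k$, such that $\A'(\widetilde{k})$ contains a point of order $p$.
\end{restated}

\begin{proof}
A scalar matrix $t\neq1$ in $\Gb$ would satisfy the hypotheses of Lemma \ref{key} with $a/b=1$, which is impossible. (This exclusion of scalars goes back to \cite{DZ2}.) By \eqref{det} and Lemma \ref{count}, we have $\Gb=N\rtimes\langle g\rangle$, where $N$ is a $p$-group and $g$ has order prime to $p$. Since $\det g$ has order $r$, the order of $g$ is $cr$ for some integer $c$.

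The element $g^r$ has order $c$ and determinant $1$, so its eigenvalues are $\zeta$ and $\zeta^{-1}$, with $\zeta$ of order $c$. Its characteristic polynomial has coefficients in $\F_q$, so $\zeta^q=\zeta^{\pm1}$. If $c>1$, Lemma \ref{key} gives $\zeta^{p^j}=\zeta^{\pm2}$ for some $j\geq0$, and hence
\[
(\pm2)^f\equiv p^{jf}=q^j\equiv\pm1\pmod c .
\]
So in every case $c\leq2^f+1$.

The element $g^c$ has order $r$, which divides $p-1$, so its eigenvalues lie in $\F_p$. By Lemma \ref{key}, one of them is $1$. The subspace $L=V^N$ is stable under $\Gb$, and $g^c$ fixes a nonzero vector of $L$ or of $V/L$. This vector is fixed by $N$ too, hence by $\Delta=N\langle g^c\rangle$.

The subgroup $\Delta$ is normal in $\Gb$, with cyclic quotient of order $c$. Let $\widetilde{k}/k$ be the corresponding cyclic extension. Put $\A'=\A$ if the fixed vector lies in $L$, and $\A'=\A/L$ if it lies in $V/L$. Then $\A'$ is isogenous to $\A$ over $k$, so it is of $\GL_2$-type, and the fixed vector is a point of order $p$ in $\A'(\widetilde{k})$.
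\end{proof}

\begin{rem}
No argument based only on \eqref{nonzero} and \eqref{det} can bound the index of $\Delta$ by less than $2^f-1$. Let $f\geq2$ and $c=2^f-1$, and take a prime $p\geq5$ with $p\equiv2\pmod c$, so that $c$ divides $q-1$. Let $M=V$, and let $G\subseteq\GL_2(\F_q)$ be the group of the matrices
\[
x=\begin{pmatrix}a&y\\0&b\end{pmatrix}\quad\text{with } b^c=1,\ ab\in\F_p^*;
\qquad\text{put}\quad Z_x=\begin{pmatrix}(y/b)^{1/p}\\0\end{pmatrix}.
\]
On $G$ we have $a^p=a/b$, which makes $Z$ a cocycle and shows that $a=1$ implies $b=1$. So for $x\neq1$ the image of $x-1$ contains the first axis, and $Z$ satisfies the local conditions. It is not a coboundary, because on the unipotent matrices it is not $\F_q$-linear in $y$. Here $\det G=\F_p^*$, and the characters $a$ and $b$ have orders $(p-1)c$ and $c$. A subgroup fixing a nonzero vector of $V$ or of $V/L$ therefore has index at least $c$. For other examples caused by an inertia degree greater than $1$, see \cite[Section 5]{GR1}.
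\end{rem}

\end{document}
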